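\documentclass[conference,10pt,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\allowdisplaybreaks

\begin{document}

\title{Kegelspitzen and Valuations: Barycentres and\\
the Axiomatization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Probabilistic choice on directed complete partial orders (dcpos) has an
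algebraic description, by Kegelspitzen, and a measure-theoretic one, by
valuations. On continuous dcpos the two agree. Jia, Lindenhovius, Mislove and
Zamdzhiev conjectured that they agree in general: every Kegelspitze should be
an algebra for the monad $\M$ of minimal valuations. We refute this with a
Kegelspitze that is cancellative and a complete lattice. We also show that the
conjecture cannot be repaired by adding any set of laws, even infinitary and
conditional ones. Neither $\M$, nor the Jones--Plotkin monad of all valuations,
nor any monad between them, is presented on dcpos by a set of operations and
inequations.

On the positive side, the usual laws suffice for directed families of finite
distributions whose mass does not spread out. We give a necessary and
sufficient condition for a Kegelspitze to be an $\M$-algebra, and deduce that
every weakly locally convex Kegelspitze is one.
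\end{abstract}

\section{Introduction}

\subsection{The axiomatization problem}

A computational effect can be specified by the laws of its operations, or by a
concrete space of behaviours. One wants to know that the laws account for
everything that is true of the behaviours. We study this question for
probabilistic choice in the presence of recursion, where types denote dcpos.

\paragraph*{Nondeterminism}
Angelic choice is a Scott-continuous binary operation $\mathsf{or}$ that is
associative, commutative and idempotent, and satisfies
$x\le x\mathbin{\mathsf{or}}y$. The behaviours with results in a dcpo $D$ are
the nonempty Scott-closed subsets of $D$. They form the free model of the four
laws, whatever $D$ is~\cite{Schalk}.

\paragraph*{Laws for probabilistic choice}
Now let $x+_p y$ behave as $x$ with probability $p\in[0,1]$, and as $y$
otherwise. The usual laws are
\begin{equation}\label{eq:laws}
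\begin{gathered}
x+_1y=x,\quad x+_px=x,\quad x+_py=y+_{1-p}x,\\
(x+_py)+_qz=x+_{pq}\bigl(y+_{\frac{q-pq}{1-pq}}z\bigr)\quad(pq<1).
\end{gathered}
\end{equation}
A dcpo with such operations and a constant $0$ for divergence, subject to
Scott-continuity, is a \emph{Kegelspitze}~\cite{KP}.

\paragraph*{Valuations}
The behaviours are now \emph{valuations}, which assign probabilities to
Scott-open sets. They form the monad $\V$ of Jones and Plotkin~\cite{JP,Jones}.
Some valuations cannot be built from points by probabilistic choice, divergence
and directed suprema~\cite{GJsep}. Those that can are called \emph{minimal}.
They form a commutative monad $\M$, which Jia, Lindenhovius, Mislove and
Zamdzhiev~\cite{JLMZ} use to interpret a probabilistic language with recursive
types.

\paragraph*{The conjecture}
Every Eilenberg--Moore algebra of $\M$ is a Kegelspitze, and every
Kegelspitze that is a continuous dcpo arises in this way~\cite{JLMZ}. About the
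general case, the same authors write: ``It is unknown if every Kegelspitze is
an $\M$-algebra, but we believe this to be the case''~\cite[Section~I-A]{JLMZ}.
This would make $\M D$ the free Kegelspitze on every dcpo $D$, so that
\eqref{eq:laws} would be complete for probability as the four laws are for
nondeterminism. We prove two negative results.
\begin{itemize}
\item The conjecture is false, even for cancellative Kegelspitzen that are
complete lattices. Freeness of $\M D$ fails for a countable $D$
(Theorem~\ref{thm:false}).
\item No set of further laws characterizes the $\M$-algebras. The laws may be
conditional, and may have infinite arities
(Theorem~\ref{thm:nolaws}).
\end{itemize}

\subsection{The problem by example}

The following examples are informal. Definitions are in
Section~\ref{sec:prelim}.

\begin{example}
Let $D$ consist of countably many disjoint chains $x_{j,0}<x_{j,1}<\cdots$ and
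a greatest element $\top$. Choose the $j$th chain with probability $2^{-j-1}$
and climb it forever. The result is $\top$ with certainty, and the laws can
show this:
\[
\sup_n\sum_{j\le n}2^{-j-1}x_{j,n}
=\sup_N\sum_{j\le N}2^{-j-1}\top=\top .
\]
The calculation fixes finitely many chains, passes to the limit along them,
and then lets their number grow.
\end{example}

\begin{example}\label{ex:tree}
Let $D$ be a tree in which every node at depth $i$ has $2^{i+2}$ children,
together with a greatest element $\top$. Climb the tree, choosing each child
uniformly. Every branch has supremum $\top$, so the result is again $\top$ with
certainty. Thus valuations validate the equation
\begin{equation}\label{eq:tree}
\sup_n\,(\text{average of the nodes at depth }n)=\top .
\end{equation}
This time any finite set of branches has probability zero, so the previous
calculation is unavailable. We shall see that \eqref{eq:tree} does not follow
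from the laws.
\end{example}

\subsection{The barycentre problem}

A finitely supported distribution on a Kegelspitze $K$ has a barycentre in $K$.
To make $K$ an $\M$-algebra is to extend this assignment Scott-continuously to
all minimal valuations. Such barycentre maps are used, for instance, to connect
classical and quantum computation in~\cite{JKLMZ}. So it is useful to know when
they exist.

We show that, for a directed family of finitely supported distributions, the
only obstruction is the spreading of mass seen in Example~\ref{ex:tree}
(Theorem~\ref{thm:conc}). We also reduce the existence of the whole barycentre
map to a condition on Dirac valuations (Theorem~\ref{thm:crit}), which holds
for every weakly locally convex Kegelspitze.

\subsection{Presentations of monads}

Plotkin and Power~\cite{PP} proposed to derive the monad of an effect from its
operations and laws. For probability one might try other operations than
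$+_p$, such as sampling from continuous distributions.
Theorem~\ref{thm:nopres} shows that on dcpos no set of operations and
inequations yields $\M$, $\V$, or any monad in between.

\subsection{Related work}

Our starting point is an idea of Bowler, Goncharov and
Levy~\cite[Section~VII]{BGL}, who study trace equivalence of programs with I/O
and countable probabilistic choice. They compare infinite mixtures through
pieces that lie \emph{uniformly below} them, that is, below them with a fixed
positive margin. The margin pays for discarding a tail. They also locate the
limit of their method, in a program that answers input $n$ by a uniform choice
among $n+1$ constants. We transfer the relation to valuations, and use the
margin to pay for truncation (Section~\ref{sec:conc}) and for sampling
(Section~\ref{sec:crit}). Example~\ref{ex:tree} is a version of their program
with larger alphabets: a node records the answers to finitely many inputs.
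Dcpos and valuations are not considered in~\cite{BGL}.

The closest positive results are the continuous case in~\cite{JLMZ} and the
topological results of Heckmann~\cite{Heckmann} and Goubault-Larrecq and
Jia~\cite{GJalg}. The latter identify the algebras of point-continuous
valuations with the weakly locally convex sober cones whose addition is
jointly continuous. Corollary~\ref{cor:sep} concerns the smaller monad $\M$,
and assumes neither sobriety nor continuity for the product topology.

On the negative side, Goubault-Larrecq and Jia~\cite{GJsep} separate $\M$ from
$\V$, and Chen, Kou, Lyu and Xie~\cite{CKLX} show that the full valuation
powerdomain need not be the free dcpo-cone. These results do not decide the
conjecture about $\M$. On countable dcpos, the minimal valuations have recently
been shown to be the countable sums of weighted points~\cite{Countable}. Our
first counterexample shows that the laws are incomplete even there.

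That counterexample uses Dixmier's algebra of functions modulo meagre
sets~\cite{Dixmier}, and the classical opposition between measure and
category~\cite{Oxtoby}. Wright's work on extending vector-lattice-valued
measures~\cite{Wright} concerns a related obstruction. The chains in our second
counterexample are attached in the manner of Johnstone's
dcpo~\cite{Johnstone}. Replacing a mixture by a sample mean is Maurey's
empirical method~\cite{Pisier}.

\subsection{Structure of paper}

Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:bary}
restates the conjecture in terms of barycentres. Section~\ref{sec:conc} treats
families whose mass stays concentrated. The conjecture is refuted in
Section~\ref{sec:false}, and the $\M$-algebras are characterized in
Section~\ref{sec:crit}. Section~\ref{sec:large} constructs counterexamples that
agree with an $\M$-algebra up to any given cardinality, and
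Section~\ref{sec:theories} applies them to theories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic structures}

A dcpo always carries its Scott topology, and ``continuous map'' means
Scott-continuous map. We write $[D\to E]$ for the dcpo of these maps. A map on
a finite product of dcpos is continuous iff it is continuous in each argument.

\begin{definition}
A \emph{Kegelspitze} is a dcpo $K$ with an element $0$ and continuous
operations $+_p$, for $p\in[0,1]$, that satisfy \eqref{eq:laws}, such that
$(t,x)\mapsto tx:=x+_t0$ is a continuous map $[0,1]\times K\to K$. It is
\emph{cancellative} when $x+_{1/2}z\le y+_{1/2}z$ implies $x\le y$. A map is
\emph{linear} when it preserves $0$ and every $+_p$.
\end{definition}

In a Kegelspitze, $0$ is the least element and $x=\sup_{t<1}tx$. A finite sum
$\sum_ir_ix_i$ with $r_i\ge0$ and $\sum_ir_i\le1$ is defined by giving the
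missing weight to $0$, and such sums can be rearranged as in a vector
space~\cite{KP}. They are continuous in each $x_i$. They are monotone in each
$r_i$, since replacing $r_i$ by $tr_i$ amounts to replacing $x_i$ by $tx_i$. A
countable sum is the supremum of its partial sums.

\subsection{Valuations}

A \emph{valuation} on a dcpo $D$ is a continuous map $\nu$ from its lattice of
open sets to $[0,1]$ such that $\nu(\emptyset)=0$ and
\[
\nu(U)+\nu(U')=\nu(U\cup U')+\nu(U\cap U').
\]
Valuations form a Kegelspitze $\V D$, whose order, operations and directed
suprema are pointwise. The \emph{Dirac valuation} $\delta_x$ sends $U$ to $1$
if $x\in U$, and to $0$ otherwise. The finite sums $\sum_ir_i\delta_{x_i}$ are
\emph{simple} and form the set $\Sm D$. The least subset of $\V D$ that
contains $\Sm D$ and is closed under directed suprema is $\M D$. It follows
that two continuous maps on $\M D$ are equal if they agree on $\Sm D$.

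We use the following standard facts.
\begin{itemize}
\item The integral $\int h\,d\nu$ of a continuous $h\colon D\to[0,1]$ is linear
and continuous in both $h$ and $\nu$. The unit $\eta(x)=\delta_x$ and the
extension
\[
f^\dagger(\nu)(U)=\int f(x)(U)\,d\nu(x)
\]
of continuous maps $f\colon D\to\V E$ make $\V$ a monad~\cite{Jones}, and
$\M$ is a submonad~\cite{JLMZ}.
\item (Splitting lemma~\cite{Jones}.) If
$\sum_ir_i\delta_{x_i}\le\sum_js_j\delta_{y_j}$ are simple, there are
$t_{ij}\ge0$, zero unless $x_i\le y_j$, with $\sum_jt_{ij}=r_i$ and
$\sum_it_{ij}\le s_j$.
\item A valuation extends uniquely to a nonnegative, finitely additive
function on the Boolean algebra generated by the open
sets~\cite[Section~IV-9]{Gierz}. We use the same symbol for the extension.
\end{itemize}

\section{Barycentres and Algebras}\label{sec:bary}

Let $K$ be a Kegelspitze. For simple valuations on $K$ as in the splitting
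lemma, we have
\[
\sum_ir_ix_i=\sum_{i,j}t_{ij}x_i\le\sum_{i,j}t_{ij}y_j\le\sum_js_jy_j .
\]
Hence the \emph{barycentre}
$\beta\bigl(\sum_ir_i\delta_{x_i}\bigr):=\sum_ir_ix_i$ is a well-defined,
monotone, linear map $\Sm K\to K$.

\begin{definition}
The Kegelspitze $K$ \emph{is an $\M$-algebra} when there is an
Eilenberg--Moore structure $\alpha\colon\M K\to K$ that induces its operations,
meaning that $\alpha(0)=0$ and $\alpha(\delta_x+_p\delta_y)=x+_py$.
\end{definition}

\begin{proposition}\label{prop:ext}
A Kegelspitze $K$ is an $\M$-algebra iff $\beta$ has a continuous extension
$\M K\to K$. In that case every continuous $f\colon D\to K$ extends along
$\eta$ to a continuous linear map $\M D\to K$.
\end{proposition}
\begin{proof}
Let $\alpha$ be such a structure. The multiplication law
$\alpha\circ\mathrm{id}^\dagger=\alpha\circ\M\alpha$, applied to
$\delta_\mu+_p\delta_\nu$, gives
$\alpha(\mu+_p\nu)=\alpha(\mu)+_p\alpha(\nu)$. As $\alpha(\delta_x)=x$, the
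map $\alpha$ extends $\beta$. The required extension of $f$ is
$\alpha\circ\M f$.

Conversely, let $\alpha$ be a continuous extension of $\beta$. Linearity
extends from simple to minimal valuations, one argument at a time. So both
sides of the multiplication law send $\sum_ir_i\delta_{\nu_i}$ to
$\sum_ir_i\alpha(\nu_i)$. Being continuous, they agree on $\M\M K$. The other
requirements only involve simple valuations.
\end{proof}

For example, $\V D$ is an $\M$-algebra, since $\mathrm{id}^\dagger$ extends its
barycentre map.

\section{Completeness for Concentrated Families}\label{sec:conc}

We adapt the relation introduced for play-measures in~\cite{BGL}.

\begin{definition}
A simple valuation $\sigma$ is \emph{uniformly below} a valuation $\nu$,
written $\sigma\prec\nu$, when there is a \emph{margin} $d>0$ such that
$\sigma(U)+d\le\nu(U)$ for every open $U$ with $\sigma(U)>0$.
\end{definition}

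\begin{lemma}\label{lem:margin}
Let $\sigma$ be simple.
\begin{enumerate}
\item If $\sigma\le\nu$ and $0<t<1$, then $t\sigma\prec\nu$.
\item If $\sigma\prec\nu$ with margin $d$, and $\nu'$ is a valuation with
$\nu'(U)\ge\nu(U)-d$ for all open $U$, then $\sigma\le\nu'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume $\sigma\ne0$, and take $1-t$ times its least positive
weight as the margin. Part (2) is immediate.
\end{proof}

\begin{proposition}\label{prop:sums}
In any Kegelspitze, an inequality
$\sum_ir_i\delta_{x_i}\le\sum_js_j\delta_{y_j}$ between countable sums implies
$\sum_ir_ix_i\le\sum_js_jy_j$.
\end{proposition}
\begin{proof}
Let $\sigma$ be a partial sum on the left, and let $0<t<1$. Then $t\sigma$ is
uniformly below the right-hand side, with some margin $d$. Take a partial sum
$\nu'$ on the right that omits weight at most $d$. Lemma~\ref{lem:margin}
gives $t\sigma\le\nu'$, so $t\beta(\sigma)\le\beta(\nu')\le\sum_js_jy_j$. Take
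the supremum over $t$ and $\sigma$.
\end{proof}

\begin{definition}
A family of simple valuations is \emph{concentrated} when, for every
$\varepsilon>0$, there is $N$ such that each member has weight at most
$\varepsilon$ outside some set of at most $N$ points. The set may depend on the
member.
\end{definition}

\begin{theorem}\label{thm:conc}
Let $(\sigma_i)_{i\in I}$ be a concentrated directed family of simple
valuations on a Kegelspitze $K$. For every simple $\tau\le\sup_i\sigma_i$, we
have $\beta(\tau)\le\sup_i\beta(\sigma_i)$.
\end{theorem}
\begin{proof}
Write $\sigma_i=\sum_{j\in\N}r_{ij}\delta_{x_{ij}}$, listing its distinct
points by decreasing weight and padding with zero weights. By concentration,
$\sum_{j\ge N}r_{ij}\to0$ uniformly in $i$. Take an ultrafilter $\F$ on $I$
that contains every set $\{i\mid\sigma_i\ge\sigma_{i_0}\}$, and put
$r_j=\lim_\F r_{ij}$. Let $J=\{j\mid r_j>0\}$.

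For an upper set $A\subseteq K$, let $\sigma_i(A)$ be the weight that
$\sigma_i$ places in $A$. By the splitting lemma, this increases with
$\sigma_i$. Put $h_j(A)=1$ if $\{i\mid x_{ij}\in A\}\in\F$, and $h_j(A)=0$
otherwise. The uniform bound on tails gives
\[
\nu(A):=\sup_i\sigma_i(A)=\lim_\F\sigma_i(A)=\sum_{j\in J}r_jh_j(A).
\]

For $j\in J$, let $Q_j=\{q\in K\mid h_j(\up q)=1\}$. We claim that $Q_j$ meets
every upper set $A$ with $h_j(A)=1$. Since each $\sigma_i$ is simple,
$\nu(A)$ is the supremum of $\nu(\up F)$ over finite $F\subseteq A$. Choose $F$
with $\nu(\up F)>\nu(A)-r_j$. Then $h_j(\up F)=1$, and as $\F$ is an
ultrafilter, some element of $F$ is in $Q_j$. This proves the claim.

Applying it to $K$, and to $\up q\cap\up q'$ for $q,q'\in Q_j$, shows that
$Q_j$ is directed. Let $y_j=\sup Q_j$. Applying it to open sets shows that
$\tau\le\sum_{j\in J}r_j\delta_{y_j}$. So
$\beta(\tau)\le\sum_{j\in J}r_jy_j$ by Proposition~\ref{prop:sums}.

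Finally, take a finite $J_0\subseteq J$, elements $q_j\in Q_j$, and $t<1$.
There is $i$ such that $x_{ij}\ge q_j$ and $r_{ij}\ge tr_j$ for all $j\in J_0$,
since the set of such $i$ is in $\F$. Then
$t\sum_{j\in J_0}r_jq_j\le\beta(\sigma_i)$. Taking suprema over $t$, the $q_j$
and $J_0$ gives $\sum_{j\in J}r_jy_j\le\sup_i\beta(\sigma_i)$.
\end{proof}

\section{Failure of the Conjecture}\label{sec:false}

We now show that concentration cannot be dropped. Let $B_i$ be a set of size
$2^{i+2}$, and let $Y=\prod_{i\in\N}B_i$ with the product topology. Put
$W_n=\prod_{i<n}B_i$. Let $D_0$ be $\bigcup_nW_n$ under the prefix order, with
a greatest element $\top$ added.

A directed subset of $D_0$ with no greatest element consists of infinitely many
prefixes of one $c\in Y$, and its only upper bound is $\top$. So $D_0$ is a
countable dcpo. Put
\[
\lambda_n=\frac1{|W_n|}\sum_{w\in W_n}\delta_w .
\]

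\begin{lemma}\label{lem:konig}
The sequence $(\lambda_n)$ increases to $\delta_\top$ in $\M D_0$.
\end{lemma}
\begin{proof}
It is increasing because each word passes its weight to its children. Let $U$
be a nonempty open set. It contains $\top$, and hence a prefix of every
$c\in Y$. So the words outside $U$ form a finitely branching tree with no
infinite branch. By K\"onig's lemma this tree is finite, and $\lambda_n(U)=1$
for large $n$.
\end{proof}

For lower semicontinuous functions $g,h\colon Y\to[0,1]$, write
$g\sqsubseteq h$ when $g\le h$ outside a meagre set. Let $K_0$ be the poset
obtained from this preorder. The pointwise convex combinations and the zero
function induce operations on it.

\begin{lemma}
$K_0$ is a cancellative Kegelspitze and a complete lattice. Its suprema are
represented by pointwise suprema.
\end{lemma}
\begin{proof}
Let $g$ be the pointwise supremum of a family $(g_i)$ of lower semicontinuous
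functions. It is lower semicontinuous. For each rational $q\ge0$, the open set
$\{g>q\}$ is the union of countably many of the sets $\{g_i>q\}$, as $Y$ is
second countable. Hence $g$ is the pointwise supremum of a countable subfamily.
A countable union of meagre sets is meagre, so if $g_i\sqsubseteq h$ for all
$i$, then $g\sqsubseteq h$.

The laws \eqref{eq:laws}, cancellation, and the continuity of the operations in
each argument now follow from the same properties of $[0,1]$.
\end{proof}

This $K_0$ is the unit interval of Dixmier's algebra of bounded Borel functions
modulo meagre sets, although we do not need that description.

\begin{theorem}\label{thm:false}
There is a continuous map $f\colon D_0\to K_0$ with no continuous linear
extension to $\M D_0$. Hence $K_0$ is not an $\M$-algebra, and $\M D_0$ is not
the free Kegelspitze on $D_0$.
\end{theorem}
\begin{proof}
Let $f(\top)=1$. For $w\in W_n$, let $f(w)$ be the indicator function of the
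open set
\[
\{y\in Y\mid y_i=w_i\text{ for some }i<n\}.
\]
The map $f$ is monotone. Along the prefixes of $c\in Y$, its supremum is the
indicator of $\{y\mid y_i=c_i\text{ for some }i\}$. This set is open and dense,
so its indicator equals $1$ in $K_0$. Thus $f$ is continuous.

Suppose that $\bar f$ is a continuous linear extension. Then
$\bar f(\lambda_n)$ is the average of the functions $f(w)$ over $w\in W_n$.
Its value at $y$ is the probability that a uniform $w\in W_n$ agrees with $y$
somewhere, which is at most $\sum_{i<n}2^{-i-2}<\frac12$. By
Lemma~\ref{lem:konig},
\[
1=\bar f(\delta_\top)=\sup_n\bar f(\lambda_n)\sqsubseteq\tfrac12 .
\]
This says that $Y$ is meagre, contrary to the Baire category theorem.
Proposition~\ref{prop:ext} now shows that $K_0$ is not an $\M$-algebra.
\end{proof}

Since $K_0$ is cancellative, equation \eqref{eq:tree} cannot be derived even
with the cancellation law. By contrast, that law is enough for completeness in
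the setting of~\cite[Section~VI]{BGL}.

\section{Algebra $=$ Dirac-Sound}\label{sec:crit}

We next characterize the Kegelspitzen for which the conjecture holds.

\begin{definition}
For an element $m$ of a Kegelspitze $K$, let $C_m$ be the closure of
\[
\{\sigma\in\Sm K\mid\beta(\sigma)\le m\}
\]
in the Scott topology of $\M K$. We call $K$ \emph{Dirac-sound} when
$\delta_x\in C_m$ implies $x\le m$, for all $x,m\in K$.
\end{definition}

The following lemma holds in every Kegelspitze. In it, the margin absorbs a
sampling error.

\begin{lemma}\label{lem:sample}
If $\tau\in C_m$ is simple, then $\delta_{\beta(\tau)}\in C_m$.
\end{lemma}
\begin{proof}
For $\nu\in\V K$, put $\nu^+=\nu+(1-\nu(K))\delta_0$. This valuation sends $K$
to $1$ and agrees with $\nu$ on all other open sets, so it depends continuously
on $\nu$. For $n\ge1$, define $\Phi_n(\nu)(U)$ to be
\[
\int\!\cdots\!\int
\chi_U\Bigl(\sum_{i=1}^n\tfrac1nx_i\Bigr)\,d\nu^+(x_n)\cdots d\nu^+(x_1),
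\]
where $\chi_U$ is the indicator of $U$. By the properties of the integral,
$\Phi_n$ is a continuous map $\V K\to\V K$.

For simple $\sigma$, the valuation $\Phi_n(\sigma)$ is the distribution of the
mean of $n$ independent samples from $\sigma^+$. It is simple, and
rearranging a finite sum gives $\beta(\Phi_n(\sigma))=\beta(\sigma)$. By
continuity, $\Phi_n$ therefore maps $\M K$ into $\M K$, and $C_m$ into $C_m$.

Fix $0<t<1$, and let $d$ be a margin for $t\tau^+\prec\tau^+$. Draw
$x_1,\dots,x_n$ independently from $\tau^+$, and put
$e=\sum_i\frac1n\delta_{x_i}$. As $\tau^+$ has finite support, the weak law of
large numbers provides $n$ such that, with probability at least $t$,
\[
e(U)\ge\tau^+(U)-d\quad\text{for all open }U.
\]
On this event $t\tau^+\le e$ by Lemma~\ref{lem:margin}, so the sample mean
$\beta(e)$ is at least $t\beta(\tau^+)=t\beta(\tau)$. Hence
$t\,\delta_{t\beta(\tau)}\le\Phi_n(\tau)\in C_m$. As $t$ increases to $1$, the
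valuations $t\,\delta_{t\beta(\tau)}$ increase to $\delta_{\beta(\tau)}$, which
is therefore in $C_m$.
\end{proof}

\begin{theorem}\label{thm:crit}
A Kegelspitze is an $\M$-algebra iff it is Dirac-sound.
\end{theorem}
\begin{proof}
($\Rightarrow$) If $\alpha$ is a continuous extension of $\beta$, the closed set
$\alpha^{-1}(\dn m)$ includes $C_m$. So $\delta_x\in C_m$ gives
$x=\alpha(\delta_x)\le m$.

($\Leftarrow$) Let $G$ be the set of those $\nu\in\M K$ for which there is an
element $\alpha(\nu)$, necessarily unique, such that
\[
\nu\in C_m\iff\alpha(\nu)\le m\qquad\text{for all }m\in K.
\]
By Lemma~\ref{lem:sample} and Dirac-soundness, every simple $\tau$ is in $G$,
with $\alpha(\tau)=\beta(\tau)$. The map $\alpha$ is monotone on $G$, since
each $C_m$ is a lower set. For a directed family $(\nu_i)$ in $G$, we have
$\sup_i\nu_i\in C_m$ iff every $\nu_i$ is in $C_m$, that is, iff
$\sup_i\alpha(\nu_i)\le m$. So $G$ is closed under directed suprema, and
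$\alpha$ preserves them. Hence $G=\M K$, and Proposition~\ref{prop:ext}
applies.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $K$ be a Kegelspitze in which, whenever $x\not\le m$, some open
neighbourhood of $x$ has a convex hull disjoint from $\dn m$. Then $K$ is an
$\M$-algebra.
\end{corollary}
\begin{proof}
Suppose that $\delta_x\in C_m$ and $x\not\le m$. Choose $0<t<1$ with
$tx\not\le m$, and an open $U\ni tx$ whose convex hull misses $\dn m$. The set
$U'=\{y\mid ty\in U\}$ is an open neighbourhood of $x$. So
$\{\nu\mid\nu(U')>t\}$ is an open neighbourhood of $\delta_x$, and contains a
simple $\sigma=\sum_jr_j\delta_{y_j}$ with $\beta(\sigma)\le m$. Put
$q=\sigma(U')>t$. Then
\[
\sum_{j:\,y_j\in U'}\frac{r_j}{q}\,(ty_j)\le\beta(\sigma)\le m,
\]
although the left-hand side is in the convex hull of $U$.
\end{proof}

The hypothesis holds if $K$ is \emph{weakly locally convex}, meaning that every
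point has a base of convex, not necessarily open, neighbourhoods. This covers
the case where $K$ is a continuous dcpo, since principal upper sets are convex.
The hypothesis also holds if continuous linear maps $K\to[0,1]$ determine the
order of $K$.

\section{Counterexamples Beyond Every Cardinal}\label{sec:large}

One might hope to save the conjecture by adding \eqref{eq:tree} and similar
equations as axioms. The next theorem will rule this out.

\begin{theorem}\label{thm:large}
For every infinite cardinal $\kappa$ there are a dcpo $X$ and a subset
$K\subseteq\V X$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item With the order and operations of $\V X$, the set $K$ is a Kegelspitze.
\item A directed subset of $K$ of size at most $\kappa$ has the same supremum
in $K$ as in $\V X$.
\item Let $D$ be a dcpo with $|D|\le\kappa$. Every $f\in[D\to K]$ is continuous
as a map into $\V X$, and $(f,\nu)\mapsto f^\dagger(\nu)$ is a continuous map
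$[D\to K]\times\V D\to K$.
\item $K$ is not an $\M$-algebra.
\end{enumerate}
\end{theorem}

The proof takes up this section. The dcpo $X$ contains many chains of length
$\kappa^+$. In $K$, any mass that reaches the top of such a chain is moved to
one further point $z$. Directed sets of size at most $\kappa$ cannot detect
this change.

\subsection{The dcpo}

Put $\theta=\kappa^+$. Let $\A$ be the set of sequences $s=(s_n)_{n\in\N}$ of
finite binary words that are pairwise incomparable in the prefix order. The
elements of $X$ are
\begin{itemize}
\item the finite and infinite binary words;
\item points $u(s,\xi,n)$, for $s\in\A$, $\xi<\theta$ and $n\in\N$;
\item points $v(s,\xi)$, for $s\in\A$ and $\xi\le\theta$;
\item a point $z$.
\end{itemize}
The order is generated by the prefix order and
\begin{gather*}
u(s,\xi,n)\le u(s,\xi,n+1)\le v(s,\xi+1),\\
u(s,\xi,n)\le s_n,\qquad v(s,\xi)\le v(s,\zeta)\le z\quad(\xi\le\zeta).
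\end{gather*}
A directed set with no greatest element has a cofinal chain of one of three
kinds.
\begin{itemize}
\item Finite prefixes of an infinite word, which is their supremum.
\item Points $v(s,\xi)$ with $s$ fixed and $\xi$ cofinal in a limit ordinal
$\zeta$. Their supremum is $v(s,\zeta)$.
\item Points $u(s,\xi,n)$ with $s,\xi$ fixed and $n$ unbounded. No word is an
upper bound, as it would extend infinitely many $s_n$. So their supremum is
$v(s,\xi+1)$.
\end{itemize}
Thus $X$ is a dcpo, and an upper set is open iff it meets each such chain whose
supremum it contains.

For $s\in\A$, $\xi<\theta$ and $N\in\N$, put
\begin{align*}
L_s&=\dn v(s,\theta),\qquad G_{s,\xi}=L_s\setminus\dn v(s,\xi),\\
R_{s,N}&=\textstyle\bigcup_{n\ge N}\up s_n,\\
H_{s,\xi,N}&=\{z\}\cup R_{s,N}\cup\{v(s,\zeta)\mid\zeta>\xi\}\\
&\qquad\cup\{u(s,\zeta,n)\mid\zeta\ge\xi,\ n\ge N\}.
\end{align*}
The sets $L_s$ are closed and pairwise disjoint. The sets $\{z\}$, $\up s_n$,
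$R_{s,N}$ and $H_{s,\xi,N}$ are open. Moreover, $H_{s,\xi,0}$ is the disjoint
union of $\{z\}\cup R_{s,0}$ and $G_{s,\xi}$. So every $\mu\in\V X$ satisfies
\begin{equation}\label{eq:gap}
\mu(G_{s,\xi})=\mu(H_{s,\xi,0})-\mu(\{z\}\cup R_{s,0}).
\end{equation}

\subsection{Moving mass}

For $\mu\in\V X$ and $S\subseteq\A$, define
\begin{align*}
a_s(\mu)&=\inf_{\xi<\theta}\mu(G_{s,\xi}),\\
K_S&=\{\mu\in\V X\mid a_s(\mu)=0\text{ for all }s\in S\}.
\end{align*}
The numbers $\mu(G_{s,\xi})$ decrease with $\xi$. They are eventually constant,
since $\theta$ has uncountable cofinality. So $a_s$ is linear, and $K_S$
contains $0$ and is closed under every $+_p$. Since the sets $L_s$ are
disjoint, $\sum_sa_s(\mu)\le1$.

\begin{lemma}\label{lem:small}
Let $S\subseteq\A$.
\begin{enumerate}
\item $K_S$ is closed in $\V X$ under suprema of directed sets of size at most
$\kappa$.
\item If $|D|\le\kappa$ and a continuous $f\colon D\to\V X$ takes values in
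$K_S$, then so does $f^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s\in S$. Given at most $\kappa$ members of $K_S$, the regularity of
$\theta$ provides one $\xi$ such that all of them vanish on $G_{s,\xi}$. By
\eqref{eq:gap}, this says that each takes equal values on two fixed open sets.
Such an equality passes to directed suprema and to integrals.
\end{proof}

The number $a_s(\mu)$ behaves like an atom at $v(s,\theta)$.

\begin{lemma}\label{lem:atom}
If $U$ is open and contains $v(s,\theta)$, then $\mu(U\cap L_s)\ge a_s(\mu)$.
\end{lemma}
\begin{proof}
There is $\xi_0<\theta$ with $v(s,\xi_0)\in U$. For $\xi_0\le\xi\le\theta$, the
set
\[
U_\xi=U\cup R_{s,0}\cup\{u(s,\zeta,n)\mid\xi_0\le\zeta<\xi,\ n\in\N\}
\]
is open, and $U_\theta$ is the directed union of the others. For
$\xi_0\le\xi<\theta$, we have
$G_{s,\xi}\setminus U\subseteq U_\theta\setminus U_\xi$. Therefore
\[
a_s(\mu)\le\mu(G_{s,\xi})\le\mu(U\cap L_s)+\mu(U_\theta)-\mu(U_\xi).
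\]
By continuity of $\mu$, the difference $\mu(U_\theta)-\mu(U_\xi)$ can be made
arbitrarily small.
\end{proof}

We move these atoms to $z$, by putting
\[
r_S(\mu)=\mu+\sum_{s\in S}a_s(\mu)\bigl(\delta_z-\delta_{v(s,\theta)}\bigr).
\]

\begin{lemma}\label{lem:reflect}
Let $S\subseteq\A$.
\begin{enumerate}
\item $r_S$ is a linear map $\V X\to K_S$ with $\mu\le r_S(\mu)$. Also,
$r_S(\mu)$ is the directed supremum in $\V X$ of the $r_{S'}(\mu)$ for finite
$S'\subseteq S$.
\item Suppose that $S$ is finite. For all $\rho\in K_S$, open $U$ and
$\varepsilon>0$, there is an open $W$ such that
$\rho(W)\le\rho(U)+\varepsilon$, and $r_S(\mu)(U)\le\mu(W)$ for every
$\mu\in\V X$.
\item $r_S(\mu)$ is the least element of $K_S$ above $\mu$.
\item As a map $\V X\to\V X$, $r_S$ preserves suprema of directed sets of size
at most $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\mu^-=\mu-\sum_{s\in S}a_s(\mu)\delta_{v(s,\theta)}$. This function is
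modular and vanishes at $\emptyset$. Let $U\subseteq U'$ be open. If
$v(s,\theta)\in U'\setminus U$, then $U$ misses $L_s$, so
$U'\cap L_s\subseteq U'\setminus U$. These subsets are disjoint for distinct
$s$, so Lemma~\ref{lem:atom} gives
\[
0\le\mu^-(U')-\mu^-(U)\le\mu(U')-\mu(U).
\]
Hence $\mu^-$ is monotone and inherits continuity from $\mu$. It follows that
$r_S(\mu)$ is a valuation with the same total mass as $\mu$. For $s\in S$,
equation \eqref{eq:gap} gives
$r_S(\mu)(G_{s,\xi})=\mu(G_{s,\xi})-a_s(\mu)$, so $r_S(\mu)\in K_S$. The
remaining assertions hold because $a_s$ is linear and
$\delta_{v(s,\theta)}\le\delta_z$.

(2) If $z\notin U$, then $r_S(\mu)(U)=\mu(U)$, and we take $W=U$. Suppose that
$z\in U$. Choose $\xi$ with $\rho(G_{s,\xi})=0$ for all $s\in S$. For each $s$,
the open sets $\up s_n$ are pairwise disjoint, so
$\rho(R_{s,N})=\sum_{n\ge N}\rho(\up s_n)$ tends to $0$. Choose $N$ with
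$\sum_{s\in S}\rho(R_{s,N})\le\varepsilon$, and put
\[
W=U\cup\textstyle\bigcup_{s\in S}H_{s,\xi,N}.
\]
The sets $G_{s,\xi}$ and $R_{s,N}$, for $s\in S$, cover $W\setminus U$. So
$\rho(W)\le\rho(U)+\varepsilon$. Since $W$ contains $z$ and each $v(s,\theta)$
with $s\in S$, we have $r_S(\mu)(U)\le r_S(\mu)(W)=\mu(W)$.

(3) Let $\mu\le\rho\in K_S$. For finite $S$, part (2) gives
$r_S(\mu)(U)\le\mu(W)\le\rho(W)\le\rho(U)+\varepsilon$, so $r_S(\mu)\le\rho$.
The general case follows by (1).

(4) By (3), $r_S$ is monotone. For a directed family $(\mu_i)$ of size at most
$\kappa$, the valuation $\sup_ir_S(\mu_i)$ lies above $\sup_i\mu_i$, and is in
$K_S$ by Lemma~\ref{lem:small}. So it lies above $r_S(\sup_i\mu_i)$ by (3).
\end{proof}

\subsection{The Kegelspitze}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $K=K_\A$ and $r=r_\A$. In this proof, suprema of valuations on $X$ are
taken in $\V X$ unless we say otherwise.

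(a) By Lemma~\ref{lem:reflect}(3), a directed family $(\mu_i)$ in $K$ has the
supremum $r(\sup_i\mu_i)$ in $K$. Since $r$ is linear and fixes each
$\rho\in K$,
\[
r(\sup_i\mu_i)+_p\rho=r\bigl(\sup_i(\mu_i+_p\rho)\bigr).
\]
So $+_p$ is continuous on $K$, and $t\mu$ is continuous in $\mu$. It is also
continuous in $t$, because $\sup_it_i\mu=(\sup_it_i)\mu$ is in $K$.

(b) This is Lemma~\ref{lem:small}(1).

(c) By (b), $f$ is continuous into $\V X$. By Lemma~\ref{lem:small}(2),
$f^\dagger$ takes values in $K$. It is continuous into $K$, because a supremum
in $\V X$ that belongs to $K$ is also the supremum in $K$.

It remains to prove continuity in $f$. Fix $\nu\in\V D$, and let $(f_i)$ be a
directed family with supremum $f$ in $[D\to K]$. Let $g$ be its supremum in
$[D\to\V X]$, so that $f=r\circ g$. Let $\rho$ be the supremum in $K$ of the
$f_i^\dagger(\nu)$. Then
\[
g^\dagger(\nu)=\sup_if_i^\dagger(\nu)\le\rho\le f^\dagger(\nu).
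\]
For finite $S\subseteq\A$, the map $r_S\circ g$ is continuous by
Lemma~\ref{lem:reflect}(4). Given $U$ and $\varepsilon$, take $W$ from
Lemma~\ref{lem:reflect}(2). Integrating $r_S(g(x))(U)\le g(x)(W)$ gives
\[
(r_S\circ g)^\dagger(\nu)(U)\le g^\dagger(\nu)(W)\le\rho(W)
\le\rho(U)+\varepsilon .
\]
So $(r_S\circ g)^\dagger(\nu)\le\rho$. By Lemma~\ref{lem:reflect}(1), $f$ is
the directed supremum in $[D\to\V X]$ of these maps $r_S\circ g$. Hence
$f^\dagger(\nu)\le\rho$, and equality holds.

(d) Write $[x]$ for $\delta_x\in\V X$. It belongs to $K$ unless $x$ is one of
the points $v(s,\theta)$. Consider the increasing sequence
\[
\sigma_n=\sum_{w\in\{0,1\}^n}2^{-n}\delta_{[w]}\in\Sm K .
\]
We claim that $\delta_{[z]}\le\sup_n\sigma_n$ in $\M K$. Let $O$ be an open
subset of $K$ containing $[z]$, and let $Z$ be the prefix-closed set of finite
words $w$ with $[w]\notin O$.

Suppose that $Z$ contains all terms of some $s\in\A$. The closed set
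$K\setminus O$ then contains every $[u(s,\xi,n)]$, since this lies below
$[s_n]$. Taking the supremum over $n$, it contains every $[v(s,\xi+1)]$. The
supremum of the latter in $K$ is $r([v(s,\theta)])=[z]$. This contradicts
$[z]\in O$, so $Z$ has no infinite antichain.

It follows that $Z$ has only finitely many infinite branches. Otherwise they
would accumulate at some infinite word $c$, and infinitely many of them would
leave $c$ at distinct positions. Their first nodes off $c$ would form an
infinite antichain.

Now $2^{-n}|Z\cap\{0,1\}^n|$ decreases to the uniform measure of the set of
infinite branches of $Z$, which is $0$. So $\sigma_n(O)\to1$, proving the
claim.

If $\beta$ had a continuous extension to $\M K$, the claim and (b) would give
$[z]\le\sup_n\beta(\sigma_n)$. But $[z]$ sends the open set $\{z\}$ to $1$,
whereas every $\beta(\sigma_n)=\sum_w2^{-n}[w]$ sends it to $0$.
\end{proof}

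\section{Monads and Theories}\label{sec:theories}

\subsection{Adding laws}

We allow a broad notion of law. For a dcpo $D$, a \emph{term of arity $D$}
assigns an element $t_K(f)\in K$ to each Kegelspitze $K$ and continuous
$f\colon D\to K$, in such a way that $h(t_K(f))=t_{K'}(h\circ f)$ for every
continuous linear $h\colon K\to K'$. Expressions built from variables in $D$
by $0$, $+_p$ and directed suprema are examples. A \emph{law of arity $D$} is
an implication
\[
\textstyle\bigwedge_{j\in J}(t_j\le t'_j)\ \Longrightarrow\ t\le t'
\]
between terms of arity $D$, where $J$ is any set. It holds in $K$ when it is
true at every $f$. Cancellation is a law, and \eqref{eq:tree} is a pair of
laws.

\begin{theorem}\label{thm:nolaws}
The $\M$-algebras are not characterized among Kegelspitzen by any collection of
laws whose arities are bounded in cardinality.
\end{theorem}
\begin{proof}
Let the infinite cardinal $\kappa$ bound the arities, and take $K\subseteq\V X$
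from Theorem~\ref{thm:large}. Let $|D|\le\kappa$ and $f\in[D\to K]$. The map
$f^\dagger$ is continuous and linear both into $K$ and into $\V X$. So every
term $t$ of arity $D$ satisfies
\[
t_K(f)=f^\dagger(t_{\V D}(\eta))=t_{\V X}(f).
\]
If the laws hold in the $\M$-algebra $\V X$, they therefore hold in $K$. But
$K$ is not an $\M$-algebra.
\end{proof}

\subsection{Changing the operations}

A \emph{valuations monad} is a submonad $\T$ of $\V$ such that each $\T D$
contains $\Sm D$ and is closed under directed suprema in $\V D$. Examples are
$\M$ and $\V$, the monads $\mathcal W$ and $\mathcal P$ of~\cite{JLMZ}, and the
monad of central valuations~\cite{JMZ}.

A \emph{theory} has a set of operation symbols, each with a dcpo as its arity,
and a set of inequations, each with a dcpo of variables. A model is a dcpo $A$
with a continuous map $o_A\colon[C\to A]\to A$ for each symbol $o$ of arity
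$C$, satisfying the inequations under all continuous assignments. The two sides
of an inequation may be built using the operations and directed suprema. All we
need is that continuous homomorphisms preserve their values. The theory
\emph{presents} $\T$ when its category of models is isomorphic to that of
$\T$-algebras, by an isomorphism that preserves underlying dcpos and maps.

\begin{theorem}\label{thm:nopres}
No valuations monad on the category of dcpos is presented by a theory.
\end{theorem}
\begin{proof}
Suppose that a theory presents $\T$. Let the infinite cardinal $\kappa$ bound
the sizes of all its arities and dcpos of variables, and take $K$ from
Theorem~\ref{thm:large}.

For a symbol $o$ of arity $C$, put $\hat o=o_{\T C}(\eta)\in\T C$. For a
continuous $g\colon C\to\T D$, the map $g^\dagger$ is a morphism of free
algebras, so $o_{\T D}(g)=g^\dagger(\hat o)$. Interpret $o$ in $K$ by
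$o_K(f)=f^\dagger(\hat o)$. This is continuous by Theorem~\ref{thm:large}(c).

Let $|D|\le\kappa$ and $f\in[D\to K]$. Then $f^\dagger\colon\T D\to K$ is a
continuous homomorphism, since
\[
f^\dagger(o_{\T D}(g))=(f^\dagger\circ g)^\dagger(\hat o)
=o_K(f^\dagger\circ g).
\]
An inequation of the theory with variables $D$ holds in $\T D$ under the
assignment $\eta$. So it holds in $K$ under $f^\dagger\circ\eta=f$. Thus $K$ is
a model, and has a $\T$-algebra structure $\alpha$ for which each such
$f^\dagger$ is a morphism. Hence $f^\dagger=\alpha\circ\T f$.

Taking $D$ finite and discrete shows that $\alpha$ agrees with $\beta$ on
simple valuations. Its restriction to $\M K$ is then a continuous extension of
$\beta$. By Proposition~\ref{prop:ext}, this contradicts
Theorem~\ref{thm:large}(d).
\end{proof}

\section{Conclusions}

The conjecture of~\cite{JLMZ} fails: a Kegelspitze need not be an $\M$-algebra
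(Theorem~\ref{thm:false}). Neither a set of additional laws nor a different
set of operations closes the gap (Theorems~\ref{thm:nolaws}
and~\ref{thm:nopres}). In this respect, valuations on general dcpos differ both
from angelic nondeterminism and from valuations on continuous dcpos.

The uniform margins of~\cite{BGL} account for what remains true. The usual
laws handle countable sums and concentrated directed families
(Theorem~\ref{thm:conc}), and the existence of all barycentres can be tested
on Dirac valuations (Theorem~\ref{thm:crit}).

We have not determined for which dcpos $D$ the Kegelspitze $\M D$ is free. We
also do not know whether Theorem~\ref{thm:nolaws} remains true among
Kegelspitzen that are complete lattices.

\end{document}
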